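\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.5em}}{\qed\vspace{1ex}\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SO}{SO}

\title{Galois conjugates of irreducible symplectic varieties}
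\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the topology of an irreducible symplectic variety over a number field can depend on the complex embedding of that field. For every even $n\geq 12$ we construct such a variety of dimension $2n$ which has $\Q$-factorial terminal singularities and no non-trivial quasi-\'etale cover. The number of homotopy types among its Galois conjugates tends to infinity with $n$, and two types occur already in dimension 28. In particular, the deformation type of an irreducible symplectic variety is not a Galois invariant. The varieties come from running the Kummer construction backwards: we contract twenty divisors on a moduli space of complexes on a K3 surface, and pass to a cover governed by the Golay code.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $X$ be a complex projective variety and let $\tau$ be an automorphism of the field $\C$. Let $X^\tau$ be the variety obtained by applying $\tau$ to the coefficients of the equations of $X$. It is called a \emph{conjugate} of $X$. The two varieties have the same \'etale cohomology, but Serre \cite{Se} found that they need not be homeomorphic. This paper concerns the conjugates of \emph{irreducible symplectic varieties}. Together with Abelian varieties and Calabi--Yau varieties, these are the factors in the Beauville--Bogomolov decomposition of minimal models of Kodaira dimension zero \cite{HP}. Conjugate K3 surfaces are homeomorphic. The same holds for all known irreducible symplectic manifolds, because their deformation types are preserved by conjugation (see \cite{FHL}, Section 2). No general statement of this kind is available, even for manifolds. In arithmetic work one therefore either allows a variety to have several deformation types \cite{FHL}, or replaces deformation equivalence by a relation defined through \'etale cohomology \cite{Tk}.

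The problem we consider is whether conjugate irreducible symplectic varieties are deformation equivalent, or at least homeomorphic. For singular varieties it should be posed for those which are $\Q$-factorial and terminal and have no non-trivial quasi-\'etale cover. Otherwise a difference between conjugates may merely reflect the choice of a contraction, or of a group action, on a variety of known type. We show that the answer is negative even under these restrictions. For even $n$, put
$$\nu(n):=\frac{1}{24}\prod_{p^k\,\|\,n-1}\frac{p^k+p^{k-1}}{2}.$$
Thus $\nu(n)\geq \sqrt{n-1}/24$, and $\nu(n)=n/48$ if $n-1$ is prime.

\begin{theorem} {\rm (Theorems \ref{Xtheorem} and \ref{maintheorem})}
Let $n\geq 12$ be even. There is an irreducible symplectic variety $X$ of dimension $2n$, defined over a number field, with the following properties:\\
(i) $X$ is $\Q$-factorial and terminal, and its singular locus has codimension at least $8$.\\
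(ii) $X$ is simply connected and has no non-trivial quasi-\'etale cover.\\
(iii) The conjugates of $X$ have at least $\nu(n)$ different homotopy types. If $n=14$, they have at least two.
\end{theorem}

Consequently one Galois orbit can meet arbitrarily many deformation types (Corollary \ref{defcorollary}). Our invariant is the second cohomology with its Beauville--Bogomolov--Fujiki form. Conjugation preserves the genus of this lattice, and the genus has room for many classes when the lattice is definite, that is, when $b_2(X)=3$. So we first build suitable varieties with $b_2=3$. We start from a manifold $M$ of $\mathrm{K3}^{[n]}$-type containing twenty pairwise orthogonal exceptional divisors, contract them, and let $X$ be an Abelian cover of degree $2^8$ of the contraction. Two arguments control $X$. A comparison of Fujiki relations shows that the singular strata of codimension two stay irreducible in every quasi-\'etale cover, which forces the Galois group of such a cover to be Abelian. The vanishing of the $(n+1)$-st power of an isotropic class then shows that the covering group acts trivially on divisor classes. Afterwards we identify $H^2(X,\Z[1/2])$ with a lattice of pure quaternions, and move this lattice around its genus by means of complex multiplication.\\

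\noindent\textbf{Remark.} The idea of distinguishing conjugate varieties by definite lattices of one genus, permuted by complex multiplication, is taken from Shimada \cite{Sh}. Simply connected projective examples were given by Schreieder \cite{Sch}, by a method based on blowing up, which does not preserve triviality of the canonical class. The reversal of the Kummer construction for surfaces is due to Nikulin \cite{Ni1}, and related covers of symplectic sixfolds are studied in \cite{MRS} and \cite{FF}. A terminal example with $b_2=3$ is given in \cite{FM}, but it is a quasi-\'etale quotient of a manifold, so it does not satisfy (ii); see the discussion in \cite{BGMM}, Section 1.4. We do not settle the problem for smooth varieties.

\section{Preliminaries}
All varieties are defined over $\C$. Since the terminology varies in the literature, we fix ours.
\begin{definition}
(i) A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one.\\
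(ii) A normal projective variety $Z$ with rational singularities is \emph{primitive symplectic} if $H^1(Z,\Og_Z)=0$ and $H^0(Z_\reg,\Omega^2)$ is spanned by a symplectic form $\omega$.\\
(iii) Such a variety is \emph{irreducible symplectic} if, for every quasi-\'etale cover $Z'\to Z$, the algebra of holomorphic forms on $Z'_\reg$ is generated by the pull-back of $\omega$.
\end{definition}

\subsection{Symplectic varieties}
A primitive symplectic variety is terminal if and only if its singular locus has codimension at least 4 (\cite{Na}, Corollary 1). It has a projective crepant $\Q$-factorial terminalization (\cite{BCHM}, Corollary 1.4.3), which is again primitive symplectic. An irreducible symplectic variety is simply connected, and its smooth locus has finite \'etale fundamental group (\cite{GGK}, Section 13).

\begin{proposition}\label{BBF}
Let $Z$ be primitive symplectic of dimension $2n$. Then $H^2(Z,\R)$ carries a quadratic form $q$ of signature $(3,b_2(Z)-3)$ with the following properties:\\
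(i) There is $c>0$ such that $\int_Z x^{2n}=c\,q(x)^n$ for all $x$ (the Fujiki relation).\\
(ii) If $h$ is a nef and big divisor class, then $q(h)>0$, and $q$ is negative definite on the orthogonal complement of $h$ in $\Pic(Z)_\Q$.\\
(iii) If $x\in H^2(Z,\C)$ and $q(x)=0$, then $x^{n+1}=0$.
\end{proposition}
\begin{proof}
See \cite{BL}, Section 5. We recall Bogomolov's argument for (iii). Locally trivial deformations are topologically trivial \cite{AV}. By the local Torelli theorem and the density of projective deformations (\cite{BL}, Sections 5 and 6), the classes of symplectic forms on projective locally trivial deformations $Z_t$ are Zariski dense in the irreducible quadric $\{q=0\}$. The $(n+1)$-st power of such a class lies in $F^{2n+2}H^{2n+2}(Z_t,\C)=0$.
\end{proof}

We use the decomposition theorem in the following form.
\begin{proposition}\label{decomposition}
Let $W$ be primitive symplectic and let $X\to W$ be a quasi-\'etale cover. Then $X$ is dominated by a Galois quasi-\'etale cover
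$$Y=A\times Y_1\times\dots\times Y_k\to W,$$
where $A$ is an Abelian variety and the $Y_j$ are irreducible symplectic varieties without non-trivial quasi-\'etale covers. The Galois group respects the projection to $A$ and permutes the projections to the $Y_j$.
\end{proposition}
\begin{proof}
By \cite{HP}, Theorem 1.5, some quasi-\'etale cover of $W$ is a product of an Abelian variety, Calabi--Yau varieties of dimension at least 3, and irreducible symplectic varieties $Y_j$. There are no Calabi--Yau factors, since the product is symplectic. Passing to a further cover, we may assume that the $Y_{j,\reg}$ have trivial \'etale fundamental group. Every quasi-\'etale cover of the product then has the same shape, so we may assume that $Y$ is Galois over $W$ and dominates $X$.

The Galois group preserves the common kernel of the 1-forms on $Y_\reg$, and hence its symplectic orthogonal $T_A$. The 2-forms whose kernel contains $T_A$ are the linear combinations of the symplectic forms $\omega_j$ of the $Y_j$. Among the non-zero ones, those with maximal kernel are the multiples of a single $\omega_j$. So the group permutes the kernels of the $\omega_j$, which are the relative tangent sheaves of the projections.
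\end{proof}

Say that a variety $V$ has \emph{Kummer singularities} if it is analytically locally isomorphic to $(\C^2/\pm1)^k\times\C^l$, and if the $k$ local branches of the singular locus always belong to $k$ different irreducible components. Blowing up these components in turn gives the \emph{standard resolution} $V'\to V$, which is locally a product of minimal resolutions.
\begin{lemma}\label{uniqueness}
Suppose that $V$ has Kummer singularities. Every projective crepant birational morphism $V''\to V$ with $V''$ terminal is the standard resolution.
\end{lemma}
\begin{proof}
The two models are isomorphic in codimension one. They also agree over the generic point of each component of the singular locus, by uniqueness of minimal resolutions of surfaces. So the transform on $V'$ of a relatively ample divisor on $V''$ has positive degree on a general ruling of each exceptional divisor. The fibres of $V'\to V$ are products of lines, each of which deforms to such a ruling. Hence the transform is relatively ample, and $V'=V''$.
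\end{proof}

\subsection{Moduli spaces of complexes after Bayer and Macr\`i}
Let $S$ be a projective K3 surface with transcendental lattice $T$. Its Mukai lattice $\tilde H(S,\Z)$ is even and unimodular of signature $(4,20)$. Put $N:=T^\perp\subseteq \tilde H(S,\Z)$. Suppose that the real and imaginary parts of $\Omega\in N_\C$ span a positive definite plane, and that $\Omega$ is orthogonal to no element of $N$ of square $-2$. Then $(\Omega,-)$ or $(-\overline{\Omega},-)$ is the central charge of a stability condition $\sigma$ in the distinguished component (\cite{Br}, Theorem 1.1).

A $\sigma$-stable object has Mukai vector $u$ with $u^2\geq-2$, and it moves in a smooth moduli space of dimension $u^2+2$. Non-isomorphic stable objects $E,E'$ of the same phase, with Mukai vectors $u,u'$, satisfy $\dim\Ext^1(E,E')=(u,u')$. In particular, a stable object with $u^2=-2$ is determined by $u$ and its phase.

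\begin{theorem}\label{moduli}
Let $v\in N$ be primitive with $v^2=2n-2>0$. Let $M$ be the moduli space of stable objects of class $v$ for a chamber whose closure contains $\sigma$.\\
(i) $M$ is a projective manifold of $\mathrm{K3}^{[n]}$-type. There is a Hodge isometry $v^\perp\to H^2(M,\Z)$ induced by an algebraic cycle with rational coefficients on $S\times M$.\\
(ii) The class $\ell\in v^\perp_\R$ defined by $(\ell,x)=-\mathrm{Im}\,(Z_\sigma(x)/Z_\sigma(v))$ is nef. It has degree zero on a curve if and only if the objects parametrized by the curve are S-equivalent with respect to $\sigma$.\\
(iii) The $\sigma$-semistable objects of any given class $u$ and phase have a proper good moduli space $M_\sigma(u)$, whose points are the polystable objects. Its analytic germ at a polystable object $\mathscr{E}$ is the germ at the origin of
$$\{e\in\Ext^1(\mathscr{E},\mathscr{E}): e\circ e=0\}/\!\!/\Aut(\mathscr{E}).$$
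\end{theorem}
\begin{proof}
For (i) and (ii), see \cite{BM}, Theorems 1.1, 1.3 and 6.10. The space in (iii) is constructed in \cite{AHLH}, Section 7, and its local structure is given in \cite{AS} and \cite{D}.
\end{proof}

\begin{proposition}\label{Markman}
Let $M$ be a projective manifold of $\mathrm{K3}^{[n]}$-type, where $n\geq3$.\\
(i) If $e\in\Pic(M)$ and $e^2=-2$, then $e$ or $-e$ is effective.\\
(ii) The class of a prime divisor of negative square either has square $-2$, or is a multiple of a primitive class $e$ with $(e,H^2(M,\Z))\subseteq(n-1)\Z$.
\end{proposition}
\begin{proof}
These statements are contained in \cite{Mar}, Theorems 1.2 and 1.11.
\end{proof}

\subsection{Complex multiplication}
For a projective variety $Z$ and $\tau\in\Aut(\C)$, \'etale cohomology gives isomorphisms
$$\tau_\ast\colon H^2(Z,\Z_p(1))\to H^2(Z^\tau,\Z_p(1)).$$
They are compatible with pull-backs, Chern classes, algebraic correspondences, and the top intersection form. We drop the Tate twist from the notation.
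\begin{theorem}\label{CM}
Let $S$ be a K3 surface whose transcendental lattice $T$ has rank 2. For each prime $p$ let $\gamma_p\in\SO(T\otimes\Q_p)$, with $\gamma_p=1$ for almost all $p$. Then there are $\tau\in\Aut(\C)$ and an isometry $\eta\colon T_\Q\to T(S^\tau)_\Q$ such that $\tau_\ast=\eta\circ\gamma_p$ on $T\otimes\Q_p$ for all $p$.
\end{theorem}
\begin{proof}
The surface has complex multiplication by an imaginary quadratic field $K$, and $\SO(T_\Q)$ is the norm one torus of $K$. By Hilbert's Theorem 90, $(\gamma_p)_p=s/\bar s$ for a finite id\`ele $s$ of $K$. Choose $\tau\in\Aut(\C/K)$ extending the image of $s$ under the Artin map. The assertion is then the main theorem of complex multiplication for K3 surfaces, due to Rizov \cite{Ri}; see \cite{V} for this formulation.
\end{proof}

\section{Covers of contracted moduli spaces}\label{construction}
From now on $n\geq12$ is even, and $m:=n-1$. Let $\mathscr{G}\subseteq\F_2^{20}\oplus\F_2^4$ be the extended Golay code. It is self-dual, and its non-zero words have weight at least 8 and divisible by 4. Put
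$$C:=\{c\in\F_2^{20}:(c,0)\in\mathscr{G}\}.$$
Since $\mathscr{G}$ is self-dual, any seven coordinate functions on it are linearly independent. Hence $\dim C=8$, and \emph{any three coordinate functions on $C$ are linearly independent.}

Let $\alpha_1,\dots,\alpha_{20},e_1,\dots,e_4$ be pairwise orthogonal vectors with $\alpha_i^2=-2$ and $e_j^2=2$. For $d\in\F_2^4$ put $Jd:=d+(\sum d_j)(1,1,1,1)$. The weights of $d$ and $Jd$ add up to a multiple of 4. Therefore
$$\Gamma:=\Big\{\tfrac12\Big(\sum c_i\alpha_i+\sum d_je_j\Big): c_i,d_j\in\Z,\ (c\bmod 2,\ J(d\bmod 2))\in\mathscr{G}\Big\}$$
is an even lattice of signature $(4,20)$. It is unimodular, as it contains a lattice of determinant $2^{24}$ with index $2^{12}$. The sublattice $P:=\bigoplus\Z e_j$ is primitive, and the orthogonal projection of $\Gamma$ to $P_\Q$ lies in $\frac12P$. Put $R:=P^\perp$ and $R_0:=\bigoplus\Z\alpha_i$. Then $R/R_0=C$, and the only elements of $R$ of square $-2$ are the $\pm\alpha_i$.

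Fix a primitive $v\in P$ with $v^2=2m$. It exists because one of $m-1$ and $m-4$ is congruent to 1 or 2 modulo 4, and is therefore a sum of three squares. Let
$$\Lambda:=v^\perp\cap P,$$
a positive definite lattice of rank 3. Fix also a primitive $h\in\Lambda$; it is arbitrary in this section. Put $T:=h^\perp\cap\Lambda$. There is a K3 surface $S$ with transcendental lattice $T$ \cite{SI}. The primitive embedding of $T$ into $\Gamma$ is unique up to isometry (\cite{Ni2}, Theorem 1.14.4), so we may identify $\tilde H(S,\Z)$ with $\Gamma$ compatibly with $T$. Then $N_\Q=\Q v\oplus\Q h\oplus R_\Q$.

\subsection{The contraction}
Put $w:=v-\frac12\sum\alpha_i$, so that $w^2=2m-10>0$ and $(w,\alpha_i)=1$. Every $u\in N$ orthogonal to $h$ can be written as $u=\frac a2v+\rho$, with $a=a(u)\in\Z$ and $\rho\in R_\Q$.
\begin{lemma}\label{signlemma}
Let $u\in N$ be non-zero and orthogonal to $h$, with $u^2\geq-2$. Then either $u=\pm\alpha_i$ for some $i$, or $a(u)\cdot(w,u)>0$.
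\end{lemma}
\begin{proof}
If $a=0$, then $u\in R$ has square $-2$. Otherwise $-\rho^2\leq a^2m/2+2\leq a^2m$. The Cauchy--Schwarz inequality in $R_\Q$ then gives $|(w,u)-am|\leq|a|\sqrt{10m}<|a|m$.
\end{proof}

In particular, no class of square $-2$ in $N$ is orthogonal to both $h$ and $w$. So for one choice of sign there is a stability condition $\sigma$ with central charge $(\pm h+\sqrt{-1}\,w,-)$. We take objects of class $v$ to have phase $1/2$. Let $M$ be as in Theorem \ref{moduli}, and identify $H^2(M,\Z)$ with $v^\perp\subseteq\Gamma$. The class $\ell$ is a non-zero multiple of $h$, and we change the sign of $h$ if necessary so that $h$ is nef. As $h^2>0$, it is also big. The base point free theorem provides a birational contraction
$$\pi\colon M\to W$$
onto a primitive symplectic variety, to which $h$ descends as an ample $\Q$-divisor class. We denote this class and all its pull-backs by $h$.

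\begin{proposition}\label{local}
There is an open subset $W^\circ\subseteq W$ with Kummer singularities whose complement has codimension at least 8. At each point of $W^\circ$, the singular locus has at most three branches.
\end{proposition}
\begin{proof}
By Theorem \ref{moduli} (ii), the natural morphism $M\to M_\sigma(v)$ factors through a finite morphism $W\to M_\sigma(v)$. By Lemma \ref{signlemma}, a stable object of phase $1/2$ either has a class $u$ with $a(u)\geq1$, or has class $\alpha_i$, in which case we call it $S_i$. Since $a(v)=2$, a polystable object of class $v$ has one of the forms
$$E\oplus\bigoplus S_i^{\oplus k_i}\qquad\text{or}\qquad E_1\oplus E_2\oplus\bigoplus S_i^{\oplus k_i},$$
where $E,E_1,E_2$ are stable, and the classes of $E_1$ and $E_2$ have $a=1$. Only finitely many classes and multiplicities can occur. In the first case $E$ has class $v-\sum k_i\alpha_i$, so these objects form a locus of dimension at most $2n-2\sum k_i^2$. In the second case the classes of the $E_j$ have square at most $m/2$, so the locus has dimension at most $m+4=n+3\leq2n-8$.

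It follows that the image of $W$ meets the stable locus. Over that locus, $M\to M_\sigma(v)$ is an isomorphism. Hence $W$ maps birationally onto an irreducible component of $M_\sigma(v)$. It also follows that, outside a closed subset of dimension at most $2n-8$, every point of $M_\sigma(v)$ has the form
$$\mathscr{E}=E\oplus\bigoplus_{i\in I}S_i,\qquad \#I\leq3.$$
Here $\Ext^1(S_i,S_j)=0$ and $\dim\Ext^1(E,S_i)=2$ for $i,j\in I$. So the local model in Theorem \ref{moduli} (iii) is the product of $\Ext^1(E,E)$ with $\#I$ copies of
$$\{(x,y)\in\C^2\oplus(\C^2)^\vee: y(x)=0\}/\!\!/\C^\times\cong\C^2/\pm1.$$
In particular $M_\sigma(v)$ is normal at such points. If $W^\circ$ is the pre-image of this open set, then $W^\circ\to M_\sigma(v)$ is an open immersion by Zariski's Main Theorem.

It remains to separate the branches. Fix $i\in I$ and write $\mathscr{E}=\mathscr{E}'\oplus S_i$. By the same local calculation, $M_\sigma(v-\alpha_i)$ has dimension $2n-2$ at $\mathscr{E}'$. Its general point near $\mathscr{E}'$ is stable, by the dimension estimates above. Thus $\mathscr{E}$ lies in the closure of the locus of objects $E'\oplus S_i$ with $E'$ stable. These loci have codimension two, consist of singular points, and are disjoint for different $i$. They account for all $\#I$ branches.
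\end{proof}

\begin{lemma}\label{divisors}
(i) The morphism $\pi$ has exactly twenty exceptional prime divisors $D_1,\dots,D_{20}$, and $[D_i]=\pm\alpha_i$. Their images $\Sigma_i$ are the components of codimension two of the singular locus of $W$.\\
(ii) We have $\Cl(W)_\Q=\Q h$, and $\pi^\ast$ identifies $H^2(W,\Z)$ with $\Lambda$.\\
(iii) The group $\pi_1(W_\reg)$ is generated by the conjugates of small loops around the $D_i$. Its Abelianization is $C^\vee:=\Hom(C,\F_2)$, and the loop around $D_i$ maps to the $i$-th coordinate function.
\end{lemma}
\begin{proof}
(i) By the Fujiki relation, a prime divisor is exceptional if and only if its class is orthogonal to $h$, that is, lies in $R$. Since $R^\vee\subseteq\frac12R_0$, a primitive $e\in R$ cannot satisfy $(e,R)\subseteq m\Z$. By Proposition \ref{Markman} (ii), all exceptional prime divisors therefore have classes among the $\pm\alpha_i$. Distinct exceptional prime divisors are linearly independent. For each $i$, one of $\pm\alpha_i$ is effective, and its components are exceptional because $h$ is nef. Hence each $i$ occurs exactly once. Symplectic resolutions are semismall (\cite{Ka}, Lemma 2.11), so $\Sigma_i$ has codimension two. Conversely, by Lemma \ref{uniqueness}, exactly one divisor lies over each singular component of codimension two.

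(ii) The first statement follows from (i), since $\Pic(M)_\Q=\Q h\oplus R_\Q$. The fibres of $\pi$ are simply connected \cite{Ty}. By the Leray spectral sequence, $\pi^\ast$ is thus injective on $H^2(W,\Z)$ with torsion-free cokernel. Over $\Q$, its image consists of the classes which vanish on all contracted curves (\cite{KM}, (12.1.3) and (12.1.4)). Under the identification $H_2(M,\Q)=H^2(M,\Q)$ given by the quadratic form, these curves lie in $R_\Q$, and the rulings of the $D_i$ span $R_\Q$. So the image is $R^\perp\cap v^\perp=\Lambda$.

(iii) Up to a subset of codimension at least two, $W_\reg$ is the complement of $\bigcup D_i$ in the simply connected manifold $M$. This proves the first statement. It also shows that $H_1(W_\reg,\Z)$ is the cokernel of the map $H_2(M,\Z)\to\Hom(R_0,\Z)$ given by intersection with the $D_i$. As $R$ is primitive in $H^2(M,\Z)$, the image of this map is $\Hom(R,\Z)$. The cokernel is therefore dual to $R/R_0=C$.
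\end{proof}

\subsection{Quasi-\'etale covers}
Let $X\to W$ be the Galois quasi-\'etale cover with group $C^\vee$ given by Lemma \ref{divisors} (iii). Consider a point of $W^\circ$ on $k$ branches of the singular locus. The local fundamental group $(\Z/2\Z)^k$ of $W_\reg$ injects into $C^\vee$, because $k\leq3$. Hence $X$ is smooth over $W^\circ$.

Choose a Galois cover $Y=A\times Y_1\times\dots\times Y_k$ dominating $X$ as in Proposition \ref{decomposition}, and let $G$ be its group. The pre-image $Y^\circ$ of $W^\circ$ is \'etale over $X$ by purity of the branch locus, so it is smooth. The stabilizer of a point of $Y^\circ$ is an elementary Abelian 2-group, acting locally by changing the signs of at most three factors $\C^2$. Each irreducible component of the pre-image of $\Sigma_i$ is fixed pointwise by a unique involution in $G$. We call these involutions \emph{reflections}. They generate $G$ by Lemma \ref{divisors} (iii). Since $Y\setminus Y^\circ$ has codimension at least 8, we have
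\begin{equation}\label{commute}
\text{two reflections commute if their fixed loci meet in codimension 4.}
\end{equation}

\begin{lemma}\label{irreducible}
The variety $Y$ is irreducible symplectic and has no non-trivial quasi-\'etale cover.
\end{lemma}
\begin{proof}
The $G$-invariant 2-forms on $Y_\reg$ form a one-dimensional space. Hence either $Y=A$, or $A$ is a point and $G$ permutes the $Y_j$ transitively.

Suppose that $Y=A$. For a reflection $g$, let $N_g\subseteq T_0A$ be the $(-1)$-eigenspace of its linear part. A finite symplectic group preserves a quaternionic Hermitian structure, for which the $N_g$ are quaternionic lines. So $N_g\neq N_{g'}$ implies $N_g\cap N_{g'}=0$. In that case the fixed loci of $g$ and $g'$ contain translates of Abelian subvarieties of codimension two whose sum is $A$. These meet in codimension 4, so $g$ and $g'$ commute by (\ref{commute}). Thus each $N_g$ is stable under all reflections, and hence under $G$. The decomposition $T_0A=N_g\oplus N_g^\perp$ now gives two independent invariant 2-forms, which is impossible.

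So $A$ is a point. Suppose that $k\geq2$. Then some reflection interchanges two factors. Its fixed locus has a component of codimension two, so the factors are surfaces, and the reflection acts trivially on all the other factors. Thus $k=n\geq3$. By transitivity we may number the factors so that two reflections induce the transpositions $(12)$ and $(23)$. Their fixed loci have the form $\{y_2=\phi(y_1)\}$ and $\{y_3=\phi'(y_2)\}$, so they meet in codimension 4. This contradicts (\ref{commute}). Hence $Y=Y_1$.
\end{proof}

The next Lemma is what allows us to determine $G$.
\begin{lemma}\label{onecomponent}
For each $i$, the pre-image of $\Sigma_i$ in $Y$ is irreducible.
\end{lemma}
\begin{proof}
We first record a consequence of the Fujiki relation. Let $h$ be a nef and big class on a primitive symplectic variety of dimension $2n$, and let $D$ be a $\Q$-Cartier divisor with $Dh^{2n-1}=0$ and $D^2h^{2n-2}\neq0$. Then $D$ is orthogonal to $h$, and
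$$(h+tD)^{2n}=h^{2n}\cdot(1+\lambda t^2)^n$$
for some $\lambda\neq0$. Comparing the coefficients of $t^2$ and $t^4$ gives
\begin{equation}\label{ratio}
\frac{h^{2n}\cdot (D^4h^{2n-4})}{(D^2h^{2n-2})^2}=\frac{3(2n-1)}{2n-3}.
\end{equation}

Let $F=F_1,\dots,F_r$ be the components of the pre-image of $\Sigma_i$. They are permuted transitively by $G$, and within $Y^\circ$ they are smooth and pairwise disjoint. Let $\mathscr{D}$ be the exceptional divisor of the blow-up of $Y^\circ$ along $F\cap Y^\circ$. For $0\leq j\leq4$ put $d_j:=(2\mathscr{D})^jh^{2n-j}$. These numbers are well defined: they can be computed over a general complete intersection fourfold in $W$, which is contained in $W^\circ$. We have $d_1=0$ and $d_2=-4\,Fh^{2n-2}\neq0$.

By Lemma \ref{uniqueness}, $\pi^{-1}(W^\circ)$ is the quotient by $G$ of the successive blow-up of $Y^\circ$ along all components over all the $\Sigma_l$. These centres meet transversally, and $D_i$ pulls back to twice the sum of the $r$ disjoint exceptional divisors over $F_1,\dots,F_r$. So on $M$ we have
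$$\big(h^{2n},\ D_i^2h^{2n-2},\ D_i^4h^{2n-4}\big)=\tfrac{1}{\#G}\,(d_0,\ rd_2,\ rd_4).$$
Now let $g$ be the reflection fixing $F$. By Lemma \ref{irreducible}, $Y/\langle g\rangle$ is primitive symplectic. Let $Y'$ be a projective $\Q$-factorial terminalization of it. By Lemma \ref{uniqueness} again, over a neighbourhood of the image of $F\cap Y^\circ$ the variety $Y'$ is the quotient by $g$ of the blow-up along $F$. If $D'\subseteq Y'$ is the prime divisor over the image of $F$, then on $Y'$ we have
$$\big(h^{2n},\ D'^2h^{2n-2},\ D'^4h^{2n-4}\big)=\tfrac12\,(d_0,\ d_2,\ d_4).$$
Applying (\ref{ratio}) to $M$ and to $Y'$, we find that $d_0d_4/(rd_2^2)$ and $d_0d_4/d_2^2$ are equal and non-zero. Hence $r=1$.
\end{proof}

\begin{proposition}\label{universal}
We have $Y=X$.
\end{proposition}
\begin{proof}
By Lemma \ref{onecomponent}, every reflection is central in $G$. As the reflections generate $G$, this group is Abelian. But $X$ is the maximal Abelian quasi-\'etale cover of $W$.
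\end{proof}

\subsection{The second cohomology}
It remains to show that the cover $X\to W$ creates no new divisor classes.
\begin{lemma}\label{classgroup}
The group $G$ acts trivially on $\Cl(X)_\Q$.
\end{lemma}
\begin{proof}
Let $g$ be a reflection, fixing the subvariety $F$ of codimension two. Let $\delta\in\Cl(X)_\Q$ satisfy $g^\ast\delta=-\delta$. It is enough to prove that $\delta=0$. Write $X^\circ$ for $Y^\circ$. Since $g$ is the identity on $F$, the restriction of $\delta$ to $F\cap X^\circ$ vanishes in $\Pic(F\cap X^\circ)_\Q$.

The variety $X$ is terminal, being smooth outside codimension 8. Let $\tilde X\to X$ be a small projective $\Q$-factorialization. It is an isomorphism over $X^\circ$, and $\Cl(X)_\Q=\Pic(\tilde X)_\Q$. Let $\tilde F$ be the strict transform of $F$, and consider the polynomial
$$\Phi(x):=\int_{\tilde F}x^{2n-2}$$
on $H^2(\tilde X,\C)$. By Proposition \ref{BBF} (iii), its partial derivatives of order at most $n-3$ vanish on the irreducible quadric $\{q=0\}$. Hence $q^{n-2}$ divides $\Phi$. Restricting to a line, we obtain
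$$\varphi(t):=\Phi(h+t\delta)=q_1(t)^{n-2}\,q_2(t),$$
where $q_1(t):=q(h+t\delta)$ and $q_2(t)$ are polynomials of degree at most 2.

We have $\varphi(0)>0$. The complement of $X^\circ$ has dimension at most $2n-8$, so it is missed by the intersection of $2n-7$ general very ample divisors proportional to $h$. Therefore $\int_{\tilde F}\delta^jh^{2n-2-j}=0$ for $1\leq j\leq5$. In other words, $t^5$ divides
$$\varphi'=q_1^{n-3}\big((n-2)q_1'q_2+q_1q_2'\big).$$
The second factor has degree at most 3, and $q_1(0)\neq0$. So $\varphi'=0$, and $\varphi$ is a non-zero constant. Then $q_1$ is constant as well, which means that $\delta$ is isotropic and orthogonal to $h$. Proposition \ref{BBF} (ii) gives $\delta=0$.
\end{proof}

We can now collect the properties of $X$.
\begin{theorem}\label{Xtheorem}
The variety $X$ is irreducible symplectic of dimension $2n$, and is defined over a number field. It is $\Q$-factorial, terminal, smooth outside codimension 8, and simply connected, and it has no non-trivial quasi-\'etale cover. Pull-back identifies $H^2(X,\Z[1/2])$ with $H^2(W,\Z[1/2])=\Lambda[1/2]$, and $\int_Xx^{2n}$ is a positive multiple of $(x,x)^n$.
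\end{theorem}
\begin{proof}
The statements about covers and simple connectedness follow from Lemma \ref{irreducible} and Proposition \ref{universal}, and the singular locus has already been treated. By Lemmas \ref{classgroup} and \ref{divisors}, $\Cl(X)_\Q=\Cl(W)_\Q=\Q h$, so $X$ is $\Q$-factorial.

Let $x\in H^2(X,\Q)$ be an eigenvector for a non-trivial character of $G$. The group acts trivially on $H^2(X,\Og_X)$, since this space and $H^2(W,\Og_W)$ are both one-dimensional. So $x$ maps to zero there, and it lies in $\Pic(X)_\Q=\Q h$ by the exponential sequence. Hence $x=0$. As $H^2(X,\Z)$ is torsion-free and $G$ is a 2-group, we get
$$H^2(X,\Z[1/2])=H^2(X,\Z[1/2])^G=H^2(W,\Z[1/2]).$$
The intersection form is given by the Fujiki relation on $M$.

Finally, $M$ has maximal Picard number. Spread out $M$ and a basis of $\Pic(M)$ over a variety defined over $\overline\Q$. The period map of this family is locally constant, so the family is isotrivial by the local Torelli theorem. Thus $M$ and its line bundles are defined over $\overline\Q$. The same then holds for $W$ and its quasi-\'etale covers.
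\end{proof}

\section{Comparing a symplectic variety with its conjugates}
\subsection{Lattices of pure quaternions}
Identify $P$ with the ring $\mathscr{L}$ of Hamilton quaternions with integer coefficients, so that $(x,x)=2|x|^2$. Identify the space of pure rational quaternions with $\Q^3$, and put $L:=\Z[1/2]^3$. We write a subscript $p$ for completion at an odd prime $p$. There is an isomorphism $\mathscr{L}_p\cong M_2(\Z_p)$, under which $|x|^2$ becomes the determinant and $L_p$ becomes the module of matrices of trace zero. The isotropic lines in $\Q_p^3$ are spanned by nilpotent matrices, and so they correspond to the points of $\PP^1(\Q_p)$.

Let $\xi=(\xi_p)_{p\mid m}$ be a family of isotropic lines $\xi_p\subseteq\Q_p^3$. Define a $\Z[1/2]$-lattice $L(\xi)\subseteq L$ by
$$L(\xi)_p=(\xi_p\cap L_p)+mL_p\quad\text{for }p\mid m,\qquad L(\xi)_p=L_p\quad\text{for }p\nmid 2m.$$

\begin{lemma}\label{quaternion}
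The map $x\mapsto x\bar v$ is a similarity $\Lambda_\Q\to\Q^3$ which multiplies $|x|^2$ by $m$. It takes $\Lambda[1/2]$ to a lattice of the form $L(\xi)$.
\end{lemma}
\begin{proof}
The quaternion $x\bar v$ is pure if and only if $x$ is orthogonal to $v$. So the image of $\Lambda$ is $\mathscr{L}\bar v\cap\Q^3$. If $p\nmid2m$, then $\bar v$ is a unit of $\mathscr{L}_p$. Suppose that $p^k\,\|\,m$ with $k\geq1$. As $v$ is primitive, the matrix $\bar v$ has elementary divisors $p^k$ and $1$. After conjugation, the left ideal $\mathscr{L}_p\bar v$ consists of the matrices whose first column is divisible by $p^k$. Its elements of trace zero are the matrices
\begin{equation}\label{matrix}
\begin{pmatrix}p^ka&b\\p^kc&-p^ka\end{pmatrix},\qquad a,b,c\in\Z_p.
\end{equation}
They form a lattice of the required shape.
\end{proof}

From now on we identify $H^2(X,\Q)=\Lambda_\Q$ with $\Q^3$ in this way, and write $\Lambda[1/2]=L(\xi^0)$. Then $\int_Xx^{2n}=\kappa|x|^{2n}$ for a constant $\kappa>0$.

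\begin{lemma}\label{count}
The lattices $L(\xi)$ fall into at least $\nu(n)$ isometry classes. If $n=14$, they fall into at least two.
\end{lemma}
\begin{proof}
If $p^k\,\|\,m$, then $L(\xi)_p$ determines the reduction of $\xi_p$ in $\PP^1(\Z/p^k\Z)$, and conversely. So there are $\prod(p^k+p^{k-1})$ different lattices $L(\xi)$.

In the coordinates (\ref{matrix}), the form $-p^{-k}|x|^2$ is congruent to $bc$ modulo $p^k$. Up to units, $b$ and $c$ are the only linear factors of $bc$ over $\Z/p^k\Z$. Hence $L(\xi)_p$ has exactly two sublattices with quotient $\Z/p^k\Z$ on which this form vanishes modulo $p^k$. One of them is $p^kL_p$. Let $s$ be the number of primes dividing $m$, and fix $\xi$. It follows that, as $\psi$ ranges over all isometries from $L(\xi)$ to lattices $L(\xi')$, there are at most $2^s$ possibilities for $\psi^{-1}(L)$. Two isometries with the same $\psi^{-1}(L)$ differ by an isometry of $L$.

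If a sum of three integer squares is divisible by 4, then all three are even. So the only vectors of length 1 in $L$ are the coordinate vectors and their negatives, and $L$ has 48 isometries. As $-1$ preserves every sublattice, each isometry class contains at most $24\cdot2^s$ of the lattices $L(\xi)$. This gives the bound $\nu(n)$.

For $m=13$, apply Lemma \ref{quaternion} to the vectors $(3,2,0,0)$ and $(2,2,2,1)$. The vectors with $|x|=1$ in $\Z[1/2]^4$ are the coordinate vectors, their negatives, and the vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$. Some of these are orthogonal to $(3,2,0,0)$, but none is orthogonal to $(2,2,2,1)$. The two resulting lattices are therefore not isometric.
\end{proof}

\subsection{The Galois action}
We now specify the polarization. Modulo an odd prime, every residue is a sum of three squares. So the Chinese remainder theorem provides a pure quaternion $\beta\in\Z^3$ such that $\beta^2=-|\beta|^2$ is a quadratic non-residue modulo every prime dividing $m$. \emph{Let $X$ be the variety of Section \ref{construction} for a primitive $h\in\Lambda$ proportional to $\beta$.}

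\begin{proposition}\label{orbit}
For every $\xi$ there are $\tau\in\Aut(\C)$ and an isomorphism $\eta\colon L(\xi)\to H^2(X^\tau,\Z[1/2])$ such that
$$\int_{X^\tau}\eta(x)^{2n}=\kappa|x|^{2n}$$
for all $x\in L(\xi)$.
\end{proposition}
\begin{proof}
Let $p\mid m$. Then $K_p:=\Q_p[\beta]\subseteq M_2(\Q_p)$ is an unramified quadratic field extension of $\Q_p$, with ring of integers $\Z_p[\beta]$. Conjugation by an element of $K_p^\times$ is a rotation of $\Q_p^3$ which fixes $h$, so we may regard it as an element of $\SO(T\otimes\Q_p)$. It preserves $L_p$, because $K_p^\times=\Q_p^\times\cdot\Z_p[\beta]^\times$. Moreover $\Q_p^2$ is one-dimensional over $K_p$, so $K_p^\times$ acts transitively on $\PP^1(\Q_p)$. We can therefore choose $\gamma_p\in\SO(T\otimes\Q_p)$, extended by $\gamma_p(h)=h$, such that $\gamma_pL(\xi^0)_p=L(\xi)_p$. Put $\gamma_p:=1$ for $p\nmid m$.

Let $\tau$ and $\eta\colon T_\Q\to T(S^\tau)_\Q$ be given by Theorem \ref{CM}. The embedding $T_\Q\to H^2(X,\Q)$ is the composite of the algebraic correspondence of Theorem \ref{moduli} (i), the inverse of $\pi^\ast$ on its image, and pull-back along $X\to W$. All three maps are compatible with $\tau_\ast$. Their conjugates therefore define an embedding $T(S^\tau)_\Q\to H^2(X^\tau,\Q)$. Compose $\eta$ with this embedding, and extend it by $\eta(h):=h^\tau$. We obtain a $\Q$-linear map
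$$\eta\colon H^2(X,\Q)\to H^2(X^\tau,\Q)$$
such that $\tau_\ast=\eta\circ\gamma_p$ on $H^2(X,\Q_p)$ for all $p$. Both $\tau_\ast$ and $\gamma_p$ are isomorphisms preserving the top intersection form, so the same is true of $\eta$. For every odd $p$ we have
$$H^2(X^\tau,\Z_p)=\tau_\ast L(\xi^0)_p=\eta\big(\gamma_pL(\xi^0)_p\big)=\eta\big(L(\xi)_p\big).$$
Hence $\eta$ maps $L(\xi)$ onto $H^2(X^\tau,\Z[1/2])$.
\end{proof}

\begin{theorem}\label{maintheorem}
The conjugates of $X$ have at least $\nu(n)$ different homotopy types, and at least two if $n=14$. They are already distinguished by their integral cohomology rings.
\end{theorem}
\begin{proof}
Let $\tau$ and $\tau'$ correspond to $\xi$ and $\xi'$ as in Proposition \ref{orbit}. The group $H^{4n}(-,\Z)$ of each of the two conjugates is infinite cyclic. So a graded ring isomorphism between their integral cohomology rings preserves the top intersection form up to sign. It thus induces an isomorphism $\psi\colon L(\xi)\to L(\xi')$ with $\kappa|\psi(x)|^{2n}=\pm\kappa|x|^{2n}$. The sign must be positive, and $\psi$ is an isometry. Now apply Lemma \ref{count}.
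\end{proof}

\begin{corollary}\label{defcorollary}
Among $\Q$-factorial terminal irreducible symplectic varieties without non-trivial quasi-\'etale covers, the locally trivial deformation type is not invariant under conjugation. For every even $n\geq12$, some Galois orbit of such varieties of dimension $2n$ meets at least $\nu(n)$ deformation types.
\end{corollary}
\begin{proof}
The listed properties are algebraic, so they pass from $X$ to its conjugates. Locally trivial deformations preserve the homeomorphism type \cite{AV}, and Theorem \ref{maintheorem} applies.
\end{proof}

\noindent\textbf{Remark.} (i) Proposition \ref{universal} determines the profinite completion of $\pi_1(X_\reg)$, which is what the algebraic condition on quasi-\'etale covers requires. We have not shown that the discrete group $\pi_1(X_\reg)$ is trivial.\\
(ii) The argument depends on the definiteness of $H^2(X,\Z)$. To apply it to smooth varieties one would need an irreducible symplectic manifold with $b_2=3$, and none is known.

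\end{document}
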